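# THE RANGE OF THE CENTRAL LIMIT THEOREM FOR $L^p$-VARIATIONS OF MULTIFRACTAL FRACTIONAL RANDOM WALKS

Claude

*Autonomous unpublished manuscript*

We study the $L^p$-variation of a multifractal fractional random walk (MFRW), conditionally on its multifractal random measure, for real $p>0$ and Hurst index $H\in(1/2,1)$. A central limit theorem was known for even $p$, $H<3/4$ and $2p<q_0$, where $q_0$ is the critical exponent of the measure. We prove that it holds if and only if $2p\le q_0$ and $H\le \frac34+\frac14(\psi(2p)-2\psi(p))$, where $\psi$ is the Laplace exponent of the measure. Outside this range the fluctuations either converge to a multifractal Rosenblatt variable or have the size of the largest summand. Their exact order is found in every case. Consequences for the estimation of scaling exponents are given.

**1. Introduction.** The MFRW is a model for signals that show both long memory and intermittency. It is obtained by integrating a multifractal random measure $M$ of Bacry and Muzy [4] against an independent fractional Brownian motion of index $H>1/2$; see [1, 13]. Its increments over a lag $\tau$ have $p$th moment proportional to $\tau^{pH-\psi(p)}$. This exponent is usually estimated from the sum of the $p$th powers of the increments over $m=2^n$ equal subintervals of $[0,1]$. Given $M$, the random error of the sum is

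$$Z_n=\sum_{j=1}^{m}\big(|\Delta X_j|^p-\mathbb E_M|\Delta X_j|^p\big).$$

Ludeña ([13], Theorem 3.1) proved that $Z_n$ is asymptotically Gaussian given $M$ under four conditions: $p$ is an even integer, $H<3/4$, $X$ has a moment of order $2p$, and $2p<q_0$. Here $q_0$ solves $q\psi'(q)=1+\psi(q)$. Duvernet [10] proved laws of large numbers in the Brownian case. Ludeña and Soulier [14] obtained Gaussian limits for ratio estimators with real, subcritical exponents, when the observation window grows with $m$. Discrete cascades were treated earlier in [17]. We know of no limit theorem for $Z_n$ when $H\ge3/4$ or $2p\ge q_0$.

Our aim is to find the exact range of the central limit theorem. For fractional Brownian motion itself it ends at $H=3/4$ [7, 8, 18]. Multifractality moves this boundary. Theorem 4.1 shows that, for every real $p>0$, $Z_n$ is asymptotically Gaussian given $M$ *if and only if*

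$$2p\le q_0\qquad\text{and}\qquad H\le\frac34+\frac{\psi(2p)-2\psi(p)}4 .$$

No moment assumption on $X$ is needed. On the boundary of this region the normalization acquires logarithmic factors. Outside it there are two regimes. In the first, $Z_n$ converges after normalization to an explicit double Wiener integral. In the second, $Z_n$ has the size of its largest term. There we find the exact order of the conditional variance and rule out every Gaussian limit, but we do not identify a limit law. The picture resembles the phase diagram of complex Gaussian multiplicative chaos [12].

The proofs require critical and supercritical estimates for general log-infinitely divisible cascades. Such estimates are known for branching random walks [2, 3, 6] and for Gaussian chaos [9, 15]; see also Wong [19] on power variations of critical Gaussian chaos. We borrow the barrier and second moment methods of [2, 3, 6]. Since the cascade is neither a tree nor Gaussian, we prove the statements that we use.

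Section 2 describes the model and its moments. Section 3 studies weighted sums over dyadic intervals. The main theorem is proved in Section 4 and applied to estimation in Section 5.

**2. Multifractal random measures.** We use the construction of [4] with integral scale $T=1$. Let $P$ be an independently scattered, infinitely divisible random measure on $\mathbb R\times(0,\infty)$ with

$$\mathbb Ee^{qP(A)}=e^{\psi(q)\mu(A)},\qquad \mu(dy,dl)=l^{-2}\,dy\,dl .$$

We assume that $P$ is not deterministic, that $\psi(1)=0$, and that $\psi$ is finite on $[0,q^*)$ for some $q^*>2$. Thus $\psi$ is strictly convex.

Identify a point $(y,l)$ with the interval of center $y$ and length $\min(l,1)$, and call $l$ its height. Let $A_l(t)$ be the set of points of height at least $l$ whose interval contains $t$. Then $\mu(A_l(t))=1+\log(1/l)$ for $l\le1$. Put $w_l(t)=P(A_l(t))$ and $M(dt)=\lim_{l\to0}e^{w_l(t)}dt$.

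Each $w_l$ is a.s. bounded on $[0,1]$, being a difference of processes with independent increments. Suprema over $t$ are essential suprema. We use two results of [4]:

- If $q>1$ and $q-\psi(q)>1$, then $\mathbb EM[0,1]=1$ and $M[0,1]\in L^q$.
- If $0<q<q^*$, then $\mathbb E\sup_{t\in[0,1]}e^{qw_1(t)}<\infty$.

Set $\gamma(q)=(1+\psi(q))/q$. The function $q^2\gamma'(q)=q\psi'(q)-\psi(q)-1$ increases strictly from $-1$. Let $q_0$ be its zero in $(0,q^*)$, with $q_0=\infty$ if there is none. Then $\gamma$ decreases strictly before $q_0$ and increases strictly after it. Write $\bar\gamma(q)=\gamma(\min(q,q_0))$.

The letters $C,c,\delta$ denote positive constants that may change from line to line. We write $\|\Phi\|_s=(\mathbb E|\Phi|^s)^{1/s}$ for all $s>0$.

2.1. *Scaling.* Let $\mathcal D_n$ be the set of closed dyadic intervals of length $2^{-n}$ in $[0,1]$, and let $\mathcal D=\bigcup_n\mathcal D_n$. The following decomposition is that of [4, 5]. For $I\in\mathcal D$, let $\mathsf C(I)$ be the set of points whose interval contains $I$. Let $\mathsf U(I)$ be the set of points whose interval meets $I$ without containing it. Put $\Omega_I=P(\mathsf C(I))$, and note that $\mu(\mathsf C(I))=\log(1/|I|)$.

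Let $\phi_I$ be the increasing affine map from $[0,1]$ onto $I$. Send a point of $\mathsf U(I)$, with interval $K$ and height $l$, to the pair $(\phi_I^{-1}(K\cap I),\min(l/|I|,1))$. The image of $\mu$ does not depend on $I$. For $l<|I|$ this is the affine invariance of $\mu$. For $l\ge|I|$ exactly one endpoint lies in $I$, and left and right endpoints each have intensity $1/|I|$.

Let $P^I$ be the image of $P$ under this map. All variables that we build from $P$ on $[0,1]$ are functions of $P^{[0,1]}$. For such a variable $\Phi$, we write $\Phi^I$ for the same function of $P^I$. Let $\mathcal F_k$ be generated by $P$ at heights at least $2^{-k}$. The construction gives three properties, for $I\in\mathcal D_k$.

1. $\Phi^I$ has the law of $\Phi$ and is independent of $(\Omega_J)_{J\supset I}$.
2. $\Omega_{\phi_I(J)}=\Omega_I+(\Omega_J)^I$ and $M(\phi_I(\cdot))=|I|e^{\Omega_I}M^I(\cdot)$.
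3. $\Omega_I$ is $\mathcal F_k$-measurable, and $\mathbb E[\Phi^I|\mathcal F_{k+i}]=(\mathbb E[\Phi|\mathcal F_i])^I$. Given $\mathcal F_k$, the $P^I$ of pairwise nonadjacent intervals are independent.

Let $s>1$, let $\mathbb E[\Delta|\mathcal F_0]=0$, and let the $\xi_I$ be $\mathcal F_k$-measurable. The Marcinkiewicz–Zygmund inequality, applied conditionally to the even and the odd intervals, yields

$$\Big\|\sum_{I\in\mathcal D_k}\xi_I\Delta^I\Big\|_s\le C\Big\|\sum_{I\in\mathcal D_k}(\xi_I\Delta^I)^2\Big\|_{s/2}^{1/2}.\tag{1}$$

If $s\le2$, the right side is at most $C(\sum_I\mathbb E|\xi_I\Delta^I|^s)^{1/s}$.

LEMMA 2.1. *Let $q,s>0$ with $qs<q^*$, and let $\Sigma_n=\sum_{I\in\mathcal D_n}e^{q\Omega_I}\Phi^I$. If $s\le1$, then $\|\Sigma_n\|_s\le2^{nq\gamma(qs)}\|\Phi\|_s$. If $s>1$, $\lambda\ge\gamma(q)$ and $\lambda>\gamma(qs)$, then $\|\Sigma_n\|_s\le C2^{nq\lambda}\|\Phi\|_s$.*

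PROOF. The first claim follows from subadditivity. Let $s>1$, $i\in\{0,1\}$ and $J\in\mathcal D_r$. Then $\mathbb E[e^{q\Omega_J}\Phi^J|\mathcal F_i]$ is the product of the independent variables $\mathbb E[e^{q\Omega_J}|\mathcal F_i]$ and $\mathbb E[\Phi^J|\mathcal F_i]$. The first has $L^s$ norm at most $C2^{r\psi(q)}$, because the part of $\mathsf C(J)$ above height $1/2$ has measure at most $2$. Hence $\|\mathbb E[\Sigma_r|\mathcal F_i]\|_s\le C2^{rq\lambda}\|\Phi\|_s$.

Put $\Delta_0=\Phi-\mathbb E[\Phi|\mathcal F_0]$, and $\Delta_r=\mathbb E[\Sigma_r|\mathcal F_1]-\mathbb E[\Sigma_r|\mathcal F_0]$ for $r\ge1$. Then

$$\Sigma_n=\mathbb E[\Sigma_n|\mathcal F_0]+\sum_{k=0}^n\sum_{I\in\mathcal D_k}e^{q\Omega_I}\Delta_{n-k}^I .$$

By (1), the $k$th term has norm at most $C2^{kq\lambda'}\|\Delta_{n-k}\|_s$ for some $\lambda'<\lambda$. If $s\le2$, take $\lambda'=\gamma(qs)$. If $s>2$, use induction on $\lceil\log_2s\rceil$ with the exponents $(2q,s/2)$, noting that $\gamma(2q)<\max(\gamma(q),\gamma(qs))\le\lambda$. Summing over $k$ gives the claim. □

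2.2. *The MFRW and its moments.* Let $1/2<H<1$ and $C_H=H(2H-1)$. We assume

$$\text{(E)}\qquad \gamma(q_1)<H\quad\text{for some }q_1\in(1,2].$$

The standing assumption (H1) of [13] is the case $q_1=2$. Condition (E) is equivalent to $q_0>1$ and $H>\bar\gamma(2)$. Define

$$a_I^2=C_H\int_I\int_I|t-u|^{2H-2}M(dt)M(du),\qquad a=a_{[0,1]}.$$

By scaling, $a_I=|I|^He^{\Omega_I}a^I$.

LEMMA 2.2. *If $1<q<q^*$ and $\gamma(q)<H$, then $a\in L^q$. Consequently, for every $q\le q_0$ with $q<q^*$, there is $q'>q$ with $a\in L^{q'}$.*

PROOF. Let $b=\min(q,q_1)$. Since $|t-u|^{2H-2}\le C\sum_{k\ge0}2^{k(2-2H)}\mathbf 1\{|t-u|\le2^{-k}\}$ and $b\le2$,

$$a\le C\sum_{k\ge0}2^{-kH}\Big(\sum_{I\in\mathcal D_k}e^{b\Omega_I}M^I[0,1]^b\Big)^{1/b}.$$

We have $M[0,1]\in L^q$, because $\gamma(q)<1$. Choose $\lambda$ with $\max(\gamma(b),\gamma(q))<\lambda<H$. By Lemma 2.1, the $k$th term has $L^q$ norm at most $C2^{k(\lambda-H)}$, which is summable. For the last assertion, note that $\gamma<H$ in a neighborhood of $\max(q,q_1)$. □

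This proves the sufficient condition conjectured in Remark 2.1 of [13]. See [1] for earlier work on these moments.

Let $B$ be a two-sided Brownian motion independent of $P$. Let $\mathsf k(t,y)$ be the positive multiple of $(t-y)_+^{H-3/2}$ for which $\int \mathsf k(t,y)\mathsf k(u,y)\,dy=|t-u|^{2H-2}$. Since $a<\infty$, we can realize the MFRW as

$$X_t=C_H^{1/2}\int_{\mathbb R}\Big(\int_0^t\mathsf k(u,y)M(du)\Big)dB(y).$$

We write $\mathbb E_M$ for integration over $B$ alone. Given $M$, the increment $\Delta_IX$ over $I$ is centered Gaussian with variance $a_I^2$.

**3. Weighted sums over dyadic intervals.** This section involves only $P$. Fix $q\le q_0$ with $q<q^*$, and put

$$\pi_I=|I|^{1+\psi(q)}e^{q\Omega_I},\qquad T_n(\Phi)=\sum_{I\in\mathcal D_n}\pi_I\Phi^I,\qquad \mathcal E(A)=e^{qP(A)-\psi(q)\mu(A)}.$$

Let $\varphi(t)=\mathcal E(A_1(t))$ and $\bar\varphi=\sup_{[0,1]}\varphi$. The sequence

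$$W_n=\int_0^1\mathcal E(A_{2^{-n}}(t))\,dt=T_n(W_0)$$

is a martingale. A superscript $(q)$ will show the exponent when necessary.

The first lemma requires no regularity of $\Phi$. This is what allows noninteger powers later.

LEMMA 3.1. *Let $1<s\le2$ and $qs<q^*$. Let $\chi_I\in\{0,1\}$ be a function of $(\Omega_J)_{J\supset I}$. For all $k,r\ge0$, with sums over $I\in\mathcal D_k$,*

$$\mathbb E\Big|\sum\pi_I\chi_I\big(T_r(\Phi)-W_0\mathbb E\Phi\big)^I\Big|\le C\|\Phi\|_s\Big[2^{Cr}\Big(\mathbb E\sum\pi_I^s\chi_I\Big)^{1/s}+2^{-\delta r}\,\mathbb E\sum\pi_I\chi_I\Big].$$

PROOF. Let $\Psi=\mathbb E[T_r(\Phi)|\mathcal F_0]$. Minkowski's inequality gives $\|T_r(\Phi)\|_s\le2^{Cr}\|\Phi\|_s$. By (1), the contribution of $T_r(\Phi)-\Psi$ is therefore bounded by the first term. It remains to prove that

$$\mathbb E|\Psi-W_0\mathbb E\Phi|\le C2^{-\delta r}\|\Phi\|_s .\tag{2}$$

Let $\mathsf C^+(J)$ be the part of $\mathsf C(J)$ at heights at least $1$, and let $\eta_J=\mathbb E[\Phi^J|\mathcal F_0]$. Then $\Psi=2^{-r}\sum_{J\in\mathcal D_r}\mathcal E(\mathsf C^+(J))\eta_J$. An interval of length $1$ has at most one endpoint in $(0,1)$. Hence the $\eta_J$ are independent, with mean $\mathbb E\Phi$.

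By the Cauchy–Schwarz inequality, $\mathbb E|\mathcal E(A)-1|\le2\|\mathcal E(A)^{1/2}-1\|_2\le C\mu(A)^{1/2}$. Let $t\in J\subset K\in\mathcal D_{\lfloor r/2\rfloor}$. Then $\mathsf C^+(K)\subset\mathsf C^+(J)\subset A_1(t)$ and $\mu(A_1(t)\setminus\mathsf C^+(K))=|K|$. We may thus replace $\mathcal E(\mathsf C^+(J))$ in $\Psi$, and $\varphi(t)$ in $W_0\mathbb E\Phi$, by $\mathcal E(\mathsf C^+(K))$. The total cost in $L^1$ is at most $C2^{-r/4}\|\Phi\|_1$.

Finally, $\mathcal E(\mathsf C^+(K))$ is independent of $(\eta_J)_{J\subset K}$. The average of these $\eta_J$ is within $C2^{-(1-1/s)r/2}\|\Phi\|_s$ of $\mathbb E\Phi$ in $L^s$. This proves (2). □

3.1. *Tools for the critical exponent.* In this subsection $q=q_0$. Put

$$V_I=-\log\pi_I,\qquad V_k(t)=k\log2-\log\mathcal E\big(A_{2^{-k}}(t)\setminus A_1(t)\big).$$

Then $W_n=2^n\int_0^1\varphi e^{-V_n}dt$, and the fields $V_k$ are independent of $\mathcal F_0$. Both $(V_k(t))_k$ and the values of $V$ along the ancestors $I_0\supset\dots\supset I_n=I$ of an interval are random walks, with the same law. Exponential tilting gives

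$$\mathbb E\sum_{I\in\mathcal D_n}F(V_{I_0},\dots,V_{I_n})=2^n\,\mathbb EF(V_0(t),\dots,V_n(t))=\mathbb E\big[e^{S_n}F(S_0,\dots,S_n)\big].\tag{3}$$

Here $S$ is a random walk started at $0$. Its steps have mean $(1+\psi(q)-q\psi'(q))\log2=0$ and variance $q^2\psi''(q)\log2\in(0,\infty)$.

Write $\underline S_n=\min_{i\le n}S_i$, $h_n(x)=\mathbb P(\underline S_n\ge-x)$ and $\alpha_n=\frac32\log n$. We use four standard estimates; see [11] and [3], Section 2.2, in particular Lemmas 2.2, 2.4 and 2.5. For $x,z\ge0$ and $y\ge-x$,

$$h_n(x)\le C(1+x)(n+1)^{-1/2},\qquad \sqrt n\,h_n(x)\to h(x)>0,\tag{4}$$

$$\mathbb P(\underline S_n\ge-x,\ S_n+x\in[z,z+1])\le C(1+x)(1+z)(n+1)^{-3/2},\tag{5}$$

$$\mathbb P\Big(\underline S_n\ge-x,\ \min_{2n/3\le i\le n}S_i\ge y,\ S_n-y\in[z,z+1]\Big)\le C(1+x)(1+z)(n+1)^{-3/2}.\tag{6}$$

Moreover, for some $C_0$ and all large $n$,

$$\mathbb P\Big(\underline S_n\ge0,\ \min_{n/2<i\le n}S_i\ge\alpha_n,\ S_n\le\alpha_n+C_0\Big)\ge cn^{-3/2}.\tag{7}$$

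Let $\chi_I^x=\mathbf 1\{V_J\ge-x\text{ for all }J\supset I\}$. Applying (3) at the first passage below $-x$ shows that $\mathbb P(\chi_I^x=0\text{ for some }I)\le e^{-x}$. By (3)–(5), for every $s>1$,

$$\mathbb E\sum_{I\in\mathcal D_n}\pi_I\chi_I^x\le\frac{C_x}{(n+1)^{1/2}},\qquad \mathbb E\sum_{I\in\mathcal D_n}\pi_I^s\chi_I^x\le\frac{C_x}{(n+1)^{3/2}}.\tag{8}$$

It follows that

$$\sum_{I\in\mathcal D}\pi_I^s|\Phi^I|<\infty\quad\text{a.s., for all }s>1\text{ and }\Phi\in L^1.\tag{9}$$

For $t\in I\in\mathcal D_k$ we have $\varphi(t)e^{-V_k(t)}\le\pi_I\bar\varphi^I$. So (9), with $\Phi=\bar\varphi^s$ and $s$ close to $1$, shows that $\inf_{k,t}V_k(t)>-\infty$ a.s. Therefore the events

$$\mathcal G_x=\Big\{\inf_IV_I\ge-x,\ \inf_{k,t}V_k(t)\ge-x,\ \bar\varphi\le x\Big\}$$

have probability tending to $1$ as $x\to\infty$.

LEMMA 3.2. *Let $F\ge0$ be bounded, and let $\omega\ge0$ be an a.s. bounded, $\mathcal F_0$-measurable function on $[0,1]$. Put*

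$$N=2^n\int_0^1\omega(t)F(V_0(t),\dots,V_n(t))\,dt,\qquad f_k=\mathbb E[e^{S_n}F(S_0,\dots,S_n)\,|\,S_0,\dots,S_k].$$

*Let $N_k=\mathbb E[N|\mathcal F_k]$, $\epsilon_k=\mathbb E[e^{-S_k}f_k^2]$ and $\mathbb E_0=\mathbb E[\,\cdot\,|\mathcal F_0]$. Then*

$$\mathbb E_0(N-N_k)^2\le4\sum_{i=k+1}^n\epsilon_i\int\omega^2 .$$

*If $\omega$ is supported in one interval of $\mathcal D_k$, then also $\mathbb E_0N_k^2\le\epsilon_k\int\omega^2$.*

PROOF. By (3), $N_k=\int\omega(t)\,2^ke^{-V_k(t)}f_k(V_0(t),\dots,V_k(t))\,dt$. For each $t$ the integrand is a martingale in $k$, with second moment $2^k\epsilon_k\omega(t)^2$. Its $i$th increments at two points more than $2^{1-i}$ apart are independent given $\mathcal F_{i-1}$, hence orthogonal. Using $2ab\le a^2+b^2$ for the other pairs of points gives $\mathbb E_0(N_i-N_{i-1})^2\le4\epsilon_i\int\omega^2$. Sum over $i$. The last claim is the Cauchy–Schwarz inequality. □

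3.2. *A law of large numbers.* Return to $q\le q_0$. If $q<q_0$, let $u_n=1$ and let $\mathcal G_x$ be the whole space. If $q=q_0$, let $u_n=(n+1)^{-1/2}$.

PROPOSITION 3.1. *The limit $W=\lim W_n/u_n$ exists in probability, and $0<W<\infty$ a.s. The following hold for $s>1$ and $\Phi\in L^s$.*

(i) *$W=\sum_{I\in\mathcal D_k}\pi_IW^I$, and $\max_{I\in\mathcal D_k}\pi_IW^I\to0$ a.s. as $k\to\infty$.*

(ii) *$\mathbb E[T_n(|\Phi|);\mathcal G_x]\le C_xu_n\mathbb E|\Phi|$ and $\mathbb E[|T_n(\Phi)/u_n-W\mathbb E\Phi|;\mathcal G_x]\to0$.*

(iii) *If $q<q_0$, then $\mathbb E|T_n(\Phi)-W\mathbb E\Phi|\le C2^{-\delta n}\|\Phi\|_s$, so the convergence is almost sure. If also $qs<q^*$ and $\gamma(qs)<\gamma(q)$, then $\sup_n|T_n(\Phi)|\in L^{s'}$ for $1<s'<s$.*

PROOF. Except in the last claim, we may take $s$ close to $1$. The first bound in (ii) follows from independence and (8). The identity in (i) is the limit of $W_n=\sum\pi_IW_{n-k}^I$. It shows that the maximum in (i) is nonincreasing in $k$, so convergence in probability suffices there.

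*Case $q<q_0$.* Now $\mathbb E\sum_{I\in\mathcal D_k}\pi_I^s=2^{kqs(\gamma(qs)-\gamma(q))}$ decays geometrically. Apply (1) to $W_{k+1}-W_k=\sum\pi_I(W_1-W_0)^I$. This gives $\|W_k-W\|_s\le C2^{-\delta k}$, so $\mathbb EW=1$. Also $\mathbb E\sum(\pi_IW^I)^s\to0$, which gives (i).

Next use Lemma 3.1 with $\chi\equiv1$, $r=\lfloor\varepsilon n\rfloor$ and $k=n-r$. For small $\varepsilon$ it yields the first bound in (iii). If $\gamma(qs)<\gamma(q)$, Lemma 2.1 shows that $T_n(\Phi)$ is bounded in $L^s$. By interpolation, $\|T_{n+1}(\Phi)-T_n(\Phi)\|_{s'}$ decays geometrically. This completes (iii).

*Case $q=q_0$.* Apply Lemma 3.2 with $\omega=\varphi$ and $F=\sqrt n\,e^{-S_n}\mathbf 1\{\underline S_n\ge-x\}$. Then $f_k=\sqrt n\,h_{n-k}(S_k+x)\mathbf 1\{\underline S_k\ge-x\}$. By (4) and (5),

$$\epsilon_k\le C_x\,\frac{n}{n-k+1}\,(k+1)^{-3/2},\qquad\text{so}\qquad \limsup_{n\to\infty}\sum_{i=k+1}^n\epsilon_i\le C_x(k+1)^{-1/2}.$$

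For fixed $k$, (4) and dominated convergence show that $N_k$ converges in $L^2(\mathbb E_0)$ as $n\to\infty$. Hence $N$ is Cauchy in $L^2(\mathbb E_0)$. Its limit $D_x$ satisfies $\mathbb E_0D_x=h(x)W_0>0$.

We have $\sqrt nW_n\ge N$, with equality on $\mathcal G_x$. Thus $\sqrt nW_n$ converges in probability to some finite $W\ge D_x$. The convergence holds in $L^1$ on $\mathcal G_x$, where $\varphi\le x$.

Repeat the argument with $\omega=\varphi\mathbf 1_I$ for $I\in\mathcal D_k$. The limit $D_x(I)$ equals $\pi_IW^I$ on $\mathcal G_x$. Both bounds of Lemma 3.2 together give

$$\sum_{I\in\mathcal D_k}\mathbb E_0D_x(I)^2\le C_x(k+1)^{-1/2}\int\varphi^2 ,$$

which proves (i). Finally, Lemma 3.1 with $\chi=\chi^x$, together with (8), gives for fixed $r$

$$\limsup_{n\to\infty}\sqrt n\,\mathbb E\big[|T_n(\Phi)-W_{n-r}\mathbb E\Phi|;\mathcal G_x\big]\le C_x2^{-\delta r}\|\Phi\|_s .$$

Letting $r\to\infty$ proves (ii).

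*Positivity.* In both cases $\mathbb P(W>0)>0$. Choose a subsequence along which $W_n/u_n\to W$ a.s. Since $w_{2^{-k}}$ is bounded, removing it from $W_n$ does not affect whether the limit vanishes. So $\{W=0\}$ is independent of every $\mathcal F_k$, and it has probability $0$. □

For $q<q_0$, the masses $\pi_IW^I$ define a nonatomic measure $M^{(q)}$ of full support. It is the multifractal measure built from $qP-\psi(q)\mu$, and $M^{(1)}=M$. In particular, all the $a_I$ are positive.

3.3. *The largest weights.*

LEMMA 3.3. *Let $q=q_0<q^*$.*

(i) *For $1<s<3/2$, $\Phi\ge0$ and $y>0$,*

$$\mathbb P\Big(\sum_{I\in\mathcal D_n}\pi_I^s\Phi^I>y(n+1)^{-3s/2},\ \mathcal G_x\Big)\le C_x(\mathbb E\Phi/y)^{1/s}.$$

(ii) *For every a.s. finite function $\Xi$ of $P^{[0,1]}$,*

$$\lim_{K\to\infty}\liminf_{n\to\infty}\mathbb P\big(\pi_I\ge K^{-1}n^{-3/2}\text{ and }\Xi^I\le K\text{ for some }I\in\mathcal D_n\big)=1 .$$

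PROOF. (i) We may assume $\mathbb E\Phi=1$ and $y\ge1$. Markov's inequality and (8) handle $n\le3$, so let $n\ge4$. Put $\theta=y(n+1)^{-3s/2}$ and $Y_r=\sum_{I\in\mathcal D_r}\pi_I^s\chi_I^0\Phi^I$. By (8), $\mathbb EY_r\le C(r+1)^{-3/2}$.

For $n/2\le k\le n$, call $J\in\mathcal D_k$ *low* if $\chi_J^x=1$ and $V_J\le V_{J'}$ for all ancestors $J'$ of generation at least $n/2$. Group the intervals of $\mathcal D_n$ by an ancestor minimizing $V$ over the generations in $[n/2,n]$. On $\mathcal G_x$, the sum in (i) is then at most $\sum_k\sum_{J\text{ low}}\pi_J^sY_{n-k}^J$.

Define $z_k$ by $e^{sz_k}=(n-k+1)^{-3/2}/\theta$. Use $\mathbf 1\{\sum x_i>1\}\le\sum\min(1,x_i)$, independence, Jensen's inequality and (3). The probability is at most

$$C\sum_{n/2\le k\le n}\mathbb E\big[e^{S_k}\min(1,e^{s(z_k-S_k)});\ (S_0,\dots,S_k)\text{ is low}\big].$$

For $z\ge-x$, consider the probability that the path is low and $S_k\in[z,z+1]$. If $k\ge3n/4$, it is at most $C_xn^{-3/2}$ by (6). Otherwise it is at most $C_x(1+x+z)n^{-3/2}$ by (5). Since $z_k\le\frac32\log(n+1)$, summing over $z$ bounds the $k$th term by

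$$C_xn^{-3/2}e^{z_k}\big(1+\mathbf 1_{\{k<3n/4\}}\log n\big)\le C_xy^{-1/s}(n-k+1)^{-3/(2s)}\big(1+\mathbf 1_{\{k<3n/4\}}\log n\big).$$

As $s<3/2$, these terms add up to at most $C_xy^{-1/s}$.

(ii) Apply Lemma 3.2 with $\omega=1$ and $F$ the indicator of the event in (7). Then $c\le\mathbb EN\le C$ by (3), (6) and (7). Let $\ell_k=\alpha_n\mathbf 1_{\{k>n/2\}}$ be the barrier at time $k$. The function $f_k$ vanishes unless the barrier is respected up to time $k$. By (6) for $k\le n/2$, and by (5) for $k>n/2$,

$$f_k\le Cn^{3/2}(1+S_k-\ell_k)(n-k+1)^{-3/2}.$$

For $k\le n/2$, (5) now gives $\epsilon_k\le C(k+1)^{-3/2}$. For $k>n/2$, use $e^{-S_k}=n^{-3/2}e^{-(S_k-\alpha_n)}$, with (6) if $k>3n/4$ and (5) otherwise. This gives

$$\epsilon_k\le C(n-k+1)^{-3}\big(1+\mathbf 1_{\{k\le3n/4\}}\log n\big).$$

Hence $\mathbb EN^2\le C$, and so $\mathbb P(\inf_tV_n(t)\le\alpha_n+C_0)\ge c$ for large $n$.

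Fix $k\ge1$. On $2^{k-1}$ nonadjacent intervals of $\mathcal D_k$, the fields $V_n-V_k$ are independent rescaled copies of $V_{n-k}$. So, for large $n$, with probability at least $1-(1-c)^{2^{k-1}}$,

$$\inf_tV_n(t)\le\sup_tV_k(t)+\alpha_n+C_0 .$$

Recall that $\varphi(t)e^{-V_n(t)}\le\pi_I\bar\varphi^I$. It follows that, if $\varepsilon$ is small, then $\max_{I\in\mathcal D_n}\pi_I\bar\varphi^I\ge\varepsilon n^{-3/2}$ with probability close to $1$ for all large $n$.

Now apply (i) to $\Phi=\bar\varphi^s\mathbf 1\{\max(\Xi,\bar\varphi)>K\}$, with $s$ close to $1$. Its mean tends to $0$ as $K\to\infty$. So for large $K$ the maximizing interval satisfies $\Xi^I\le K$ and $\bar\varphi^I\le K$, again with probability close to $1$. Such an interval has $\pi_I\ge\varepsilon K^{-1}n^{-3/2}$. □

REMARK 3.1. Condition (E) is sharp up to its endpoint. Suppose $q_0>1$ and $H<\bar\gamma(2)$. For every $n$ we have $a^2\ge C_H2^{-2nH}\sum_{I\in\mathcal D_n}e^{2\Omega_I}M^I[0,1]^2$. The right side tends to infinity in probability, by Proposition 3.1 if $q_0\ge2$ and by Lemma 3.3(ii) if $q_0<2$. So $a=\infty$ and the process is not defined. We do not treat the endpoint $H=\bar\gamma(2)$.

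**4. Moments of real order of the increments.** Assume (E), and fix a real $p>0$ with $2p<q^*$. Let $m=2^n$, and let $c_p$ be the $p$th absolute moment of a standard normal variable. Put

$$Z_n=\sum_{J\in\mathcal D_n}\big(|\Delta_JX|^p-c_pa_J^p\big),\qquad s_n^2=\mathbb E_MZ_n^2 .$$

Define the threshold

$$H^*(p)=1-\frac p2\big(\bar\gamma(p)-\bar\gamma(2p)\big),\qquad \kappa=4\big(H-H^*(p)\big).$$

If $2p\le q_0$, then $H^*(p)=\frac34+\frac14(\psi(2p)-2\psi(p))>\frac34$. If $p\ge q_0$, then $H^*(p)=1$. We use the normalizations

$$v_n=m^{p(\bar\gamma(2p)-H)},\qquad L_n=v_nm^{\kappa/2}=m^{p(\bar\gamma(p)-H)+2H-2}.$$

From now on $q=\min(2p,q_0)$ and $\beta=2p/q\ge1$. The symbols $\pi_I,T_n,W,u_n,\mathcal G_x$ refer to this $q$ unless they carry a superscript $(p)$.

For $J,J'\in\mathcal D_n$, let $\rho(J,J')\in[0,1]$ be the conditional correlation of $\Delta_JX$ and $\Delta_{J'}X$. Put $\theta_J^2=C_Hm^{2-2H}M(J)^2/a_J^2$, so that $\theta_J\le1$. If $J$ and $J'$ are at distance $d>0$, then, as in Lemma 3.1 of [13],

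$$\theta_J\theta_{J'}(md+2)^{2H-2}\le\rho(J,J')\le\theta_J\theta_{J'}(md)^{2H-2}.\tag{10}$$

Expand $|y|^p-c_p=\sum_rg_r\mathrm{He}_r(y)$ in Hermite polynomials. Only even $r\ge2$ occur, and $g_2=pc_p/2$. The conditional covariance of $|\Delta_JX|^p$ and $|\Delta_{J'}X|^p$ is

$$c(J,J')=a_J^pa_{J'}^p\sum_rg_r^2r!\,\rho^r=2g_2^2\,a_J^pa_{J'}^p\,\rho^2\big(1+O(\rho^2)\big),\tag{11}$$

where $\rho=\rho(J,J')$ and the error term is nonnegative. In particular, all these covariances are nonnegative.

Define the *index* of $(J,J')$ as the largest $k\le n$ for which their ancestors in $\mathcal D_k$ are equal or adjacent. Put $b_r=2^{-rp(\bar\gamma(p)-H)}\sum_{J\in\mathcal D_r}a_J^p$ and $b_*=\sup_rb_r$.

LEMMA 4.1. (i) *The sum of $c(J,J')$ over the pairs of index $k$ with ancestors $I,I'\in\mathcal D_k$ is at most*

$$Cv_n^2\,2^{(n-k)\kappa}\big[\pi_I^\beta(b_{n-k}^I)^2+\pi_{I'}^\beta(b_{n-k}^{I'})^2\big].$$

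(ii) *Let $\varepsilon>0$, and let $s>1$ be close enough to $1$. Then $\mathbb Eb_r^{2s/\beta}\le C2^{\varepsilon r}$. If $p<q_0$, then $\mathbb Eb_*^{2s/\beta}<\infty$.*

PROOF. If $k<n$, a pair of index $k$ is at distance at least $2^{-k-1}$. So (10) and (11) give $c(J,J')\le C2^{(n-k)(4H-4)}a_J^pa_{J'}^p$, and this also holds for $k=n$. By scaling,

$$\Big(\sum_{J\subset I}a_J^p\Big)^2=v_n^2\,2^{2p(n-k)(\bar\gamma(p)-\bar\gamma(2p))}\,\pi_I^\beta(b_{n-k}^I)^2 .$$

This proves (i).

For (ii), note that $2s/\beta=qs/p$, and that $a\in L^{q'}$ for some $q'>q$ by Lemma 2.2. If $p<q_0$, then $b_r=T_r^{(p)}(a^p)$ and $\gamma(q)<\gamma(p)$, so Proposition 3.1(iii) applies. If $p\ge q_0$, use Lemma 2.1 with exponents $(p,q_0s/p)$, taking $s\le p/q_0$ when $p>q_0$. The exponential rate so obtained tends to $0$ as $s\downarrow1$, since $\gamma(q_0s)\to\gamma(q_0)$. □

For $p<q_0$, put $\Theta=C_Ha^{p-2}M[0,1]^2\le a^p$ and $\vartheta=\mathbb E\Theta>0$. Let $t_J$ be the midpoint of $J$, and define

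$$\nu_n=\sum_{J\in\mathcal D_n}\pi_J^{(p)}\Theta^J\delta_{t_J},\qquad \Gamma_n=L_n^{-2}\sum_{J,J'\in\mathcal D_n}c(J,J')\,\delta_{(t_J,t_{J'})}.$$

LEMMA 4.2. *Let $p<q_0$. Almost surely, $\nu_n\to\vartheta M^{(p)}$ weakly, and $\Gamma_n$ converges vaguely off the diagonal of $[0,1]^2$ to*

$$\Gamma(dt,du)=2g_2^2\vartheta^2|t-u|^{4H-4}M^{(p)}(dt)M^{(p)}(du).$$

PROOF. For $I\in\mathcal D_k$, Proposition 3.1(iii) gives $\nu_n(I)=\pi_I^{(p)}T^{(p)}_{n-k}(\Theta)^I\to\vartheta M^{(p)}(I)$. This is the first claim. By scaling,

$$\nu_n(\{t_J\})=L_n^{-1}m^{2H-2}a_J^p\theta_J^2 .\tag{12}$$

The second claim now follows from (10) and (11). □

Let $I_2$ be the double Wiener–Itô integral with respect to $B$. Whenever the kernel below is square integrable, define the *multifractal Rosenblatt variable*

$$R=I_2(f),\qquad f(y,y')=\int_0^1\mathsf k(t,y)\mathsf k(t,y')\,M^{(p)}(dt).$$

Let $d_n$ be the Kolmogorov distance from the conditional law of $Z_n$ to the set of all nondegenerate normal laws. Thus $d_n$ is unchanged by any centering or scaling that depends on $M$.

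THEOREM 4.1. *Assume* (E), *and let $p>0$ be real with $2p<q^*$.*

(a) *Suppose $2p\le q_0$ and $H\le H^*(p)$. Let $\Lambda_n$ be given by the following table.*

| | $H<H^*(p)$ | $H=H^*(p)$ |
|---|---|---|
| $2p<q_0$ | $1$ | $n$ |
| $2p=q_0$ | $n^{-1/2}$ | $2n^{1/2}$ |

*There is a constant $\sigma^2\in(0,\infty)$ such that, for every real $t$,*

$$\mathbb E_M\exp\Big(\frac{it\,Z_n}{m^{(1+\psi(2p))/2-pH}\sqrt{\Lambda_n}}\Big)\longrightarrow\exp\Big(-\frac{t^2\sigma^2W^{(2p)}}2\Big).$$

*The convergence is almost sure if $2p<q_0$, and in probability if $2p=q_0$. If $H=H^*(p)$, then $\sigma^2=p^2c_p^2\vartheta^2\log2$.*

(b) *Suppose $H>H^*(p)$, or $H=H^*(p)$ and $2p>q_0$. Then $p<q_0$. Almost surely, $0<\|f\|_{L^2}<\infty$ and*

$$\mathbb E_M\Big(\frac{Z_n}{m^{\psi(p)-pH+2H-1}}-\frac{pc_p\vartheta}2\,R\Big)^2\longrightarrow0 .$$

(c) *Suppose $2p>q_0$ and $H<H^*(p)$. Put $\tau_n=m^{p(\psi'(q_0)-H)}n^{-3p/(2q_0)}$. Then $\log(s_n/\tau_n)$ is tight, and $\liminf_n\mathbb P(d_n\ge\eta_0)>0$ for some $\eta_0>0$.*

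*In particular, $d_n\to0$ in probability if and only if $2p\le q_0$ and $H\le H^*(p)$.*

PROOF OF (a). Here $q=2p$, $\beta=1$ and $\kappa\le0$. All limits are in the mode stated in (a).

*Step 1: decomposition of the variance.* Put $\Phi_0=(c_{2p}-c_p^2)a^{2p}$. For $r\ge1$, put

$$\Phi_r=2v_r^{-2}\sum_{J\subset[0,1/2]}\ \sum_{J'\subset[1/2,1]}c(J,J'),\qquad J,J'\in\mathcal D_r .$$

Grouping pairs of intervals by their last common ancestor gives the exact identity

$$s_n^2=v_n^2\sum_{k=0}^nT_k(\Phi_{n-k}).\tag{13}$$

If a pair contributing to $\Phi_r$ has index $k$, its ancestors in $\mathcal D_k$ are the two intervals containing $1/2$. By Lemma 4.1,

$$\Phi_r\le C\sum_{k=1}^r2^{(r-k)\kappa}\xi_k,\qquad \xi_k=\sum_{I\in\mathcal D_k,\ I\ni1/2}\pi_I(b_*^I)^2 .\tag{14}$$

For $s>1$ close to $1$ we have $\|\pi_I\|_s\le2^{-k/2}$, and hence $\|\xi_k\|_s\le C2^{-k/2}$.

*Step 2: the variance when $\kappa<0$.* By (14), $\|\Phi_r\|_s\le C2^{-\delta r}$. So $\sigma^2=\sum_r\mathbb E\Phi_r$ is finite and positive.

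If $2p<q_0$, then (13) and Proposition 3.1(iii) give $\mathbb E|s_n^2/v_n^2-\sigma^2W|\le C(n+1)2^{-\delta n}$. This implies almost sure convergence.

If $2p=q_0$, then $\sqrt n\,T_{n-r}(\Phi_r)\to W\mathbb E\Phi_r$ for each $r$. The expectation of this term on $\mathcal G_x$ is at most $C_x\sqrt{r+1}\,2^{-\delta r}$, uniformly in $n\ge r$. We may therefore sum over $r$. In both cases,

$$s_n^2/(v_n^2\Lambda_n)\to\sigma^2W .\tag{15}$$

*Step 3: the variance when $\kappa=0$.* Now $L_r=v_r$, so $\Phi_r=2\Gamma_r(Q)$ with $Q=[0,\frac12]\times[\frac12,1]$. Pairs of index at least $k$ contribute at most $C\sum_{i\ge k}\xi_i$. By Lemma 4.2, $\Phi_r\to\Phi_\infty=2\Gamma(Q)$ a.s. Moreover, $\sup_r\Phi_r\in L^s$ by (14).

For $l\le|t-u|\le1$ we have $\mu(A_l(t)\cap A_l(u))=\log(1/|t-u|)$. The martingale defining $M^{(p)}$ is bounded in $L^2$ by Lemma 2.1, since $\gamma(2p)<\gamma(p)$. Hence $M^{(p)}\otimes M^{(p)}$ has mean density $|t-u|^{2\psi(p)-\psi(2p)}$. As $\kappa=0$,

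$$\sigma^2:=\mathbb E\Phi_\infty=4g_2^2\vartheta^2\iint_Q\frac{dt\,du}{|t-u|}=p^2c_p^2\vartheta^2\log2 .$$

We have $u_0+\dots+u_n\sim\Lambda_n$. So Proposition 3.1(ii) and (iii) imply $\Lambda_n^{-1}\sum_{k\le n}T_k(\Phi)\to W\mathbb E\Phi$ for every $\Phi\in L^s$. Put $\Xi_j=\sup_{r\ge j}|\Phi_r-\Phi_\infty|$. Replacing each $\Phi_{n-k}$ in (13) by $\Phi_\infty$ changes the sum by at most

$$\sum_{k\le n}T_k(\Xi_j)+\sum_{n-j<k\le n}T_k(\Xi_0).$$

After division by $\Lambda_n$, this tends to $W\mathbb E\Xi_j$. Since $\mathbb E\Xi_j\to0$ as $j\to\infty$, (15) holds again.

*Step 4: normality.* Let $s_n(I)^2$ be the conditional variance of the part of $Z_n$ inside $I\in\mathcal D_k$. By scaling, $s_n(I)^2=v_k^2\pi_I(s_{n-k}^2)^I$. So (15) gives $s_n(I)^2/s_n^2\to\pi_IW^I/W$, and these limits add up to $1$.

Let $\mathsf K$ be the symmetric matrix with entries $a_J^{p/2}\rho(J,J')a_{J'}^{p/2}$. Split it into its diagonal blocks, indexed by $I\in\mathcal D_k$, and the remainder. Bound the operator norm of each piece by its Hilbert–Schmidt norm, and use (11). This gives

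$$g_2^2\|\mathsf K\|_{\mathrm{op}}^2\le\max_{I\in\mathcal D_k}s_n(I)^2+\Big(s_n^2-\sum_{I\in\mathcal D_k}s_n(I)^2\Big).$$

Let $n\to\infty$ and then $k\to\infty$. Proposition 3.1(i) shows that $\|\mathsf K\|_{\mathrm{op}}/s_n\to0$. Also $\|\mathsf K\|_{\mathrm{HS}}\le Cs_n$.

Let $e_J\in L^2(\mathbb R)$ be the unit vector representing $\Delta_JX/a_J$. The kernel of $Z_n$ in the $r$th Wiener chaos of $B$ is $F_r=g_r\sum_Ja_J^pe_J^{\otimes r}$. Since $0\le\rho\le1$, its contractions satisfy, for $1\le i<r$,

$$\|F_r\otimes_iF_r\|^2\le g_r^4\operatorname{tr}\mathsf K^4\le g_r^4\|\mathsf K\|_{\mathrm{op}}^2\|\mathsf K\|_{\mathrm{HS}}^2=o(s_n^4).$$

The chaoses of order above $j$ have total variance at most $Cs_n^2\sum_{r>j}g_r^2r!$.

We now use Theorem 6.3.1 of [16]. It states that a sequence of centered chaos expansions is asymptotically normal if the variance of each chaos converges, all nontrivial contractions tend to zero, and the tails of the variance series are uniformly small. Every subsequence has a further subsequence along which the variance of each chaos of $Z_n/s_n$ converges. Hence the conditional law of $Z_n/s_n$ tends to $N(0,1)$. When $2p=q_0$, argue along subsequences on which $\|\mathsf K\|_{\mathrm{op}}/s_n\to0$ a.s. Together with (15), this proves (a). □

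PROOF OF (b). Since $H^*(p)\le H<1$, we have $p<q_0$, and the normalization in (b) is $L_n$. By Lemma 4.1, for $n\ge j$,

$$\Gamma_n\big(|t-u|<2^{-j}\big)\le C\sum_{k\ge j}2^{-k\kappa}\sum_{I\in\mathcal D_k}\pi_I^\beta(b_*^I)^2 .$$

This series converges a.s. If $\beta=1$, then $\kappa>0$ and the series has finite mean. If $\beta>1$, apply (9) with $\Phi=b_*^{2s/\beta}$ and $s\in(1,\beta)$ close to $1$. Convergence of the series with terms $\pi_I^s(b_*^I)^{2s/\beta}$ implies that of the series of their powers $\beta/s$.

The measure $M^{(p)}$ has no atoms, so Lemma 4.2 now yields

$$s_n^2/L_n^2\to\Gamma([0,1]^2)=2g_2^2\vartheta^2\|f\|^2\in(0,\infty).$$

By (12), the projection of $Z_n/L_n$ on the second chaos is $g_2I_2(f_n)$, where

$$f_n=\sum_{J\in\mathcal D_n}\nu_n(\{t_J\})\Big(\frac1{M(J)}\int_J\mathsf k(t,\cdot)M(dt)\Big)^{\otimes2}.$$

The sequence $f_n$ is bounded in $L^2(\mathbb R^2)$, because $2g_2^2\|f_n\|^2\le s_n^2/L_n^2$. For continuous $\xi$ with compact support, $t\mapsto\int\mathsf k(t,y)\xi(y)\,dy$ is continuous. Testing against tensor products of such functions and using Lemma 4.2, we get $f_n\to\vartheta f$ weakly in $L^2(\mathbb R^2)$. Therefore

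$$\mathbb E_M\big(Z_n/L_n-g_2\vartheta R\big)^2=s_n^2/L_n^2-4g_2^2\vartheta\langle f_n,f\rangle+2g_2^2\vartheta^2\|f\|^2\to0 .$$

A nonzero element of the second chaos has positive fourth cumulant. It is thus neither normal nor constant, and $\liminf d_n>0$ a.s. □

PROOF OF (c). Here $q=q_0$, $\beta>1$ and $\kappa<0$. Since $\gamma(q_0)=\psi'(q_0)$, we have $\tau_n=v_nn^{-3\beta/4}$.

*Step 1: the order of $s_n$.* Fix $\varepsilon<|\kappa|/(2\beta)$, and take $s\in(1,\min(\beta,3/2))$ as in Lemma 4.1(ii). By Lemma 4.1(i) and subadditivity,

$$(s_n^2/v_n^2)^{s/\beta}\le C\sum_{k=0}^n2^{(n-k)\kappa s/\beta}\sum_{I\in\mathcal D_k}\pi_I^s(b_{n-k}^I)^{2s/\beta}.$$

Apply Lemma 3.3(i) for each $k$. Outside an event of probability at most $\mathbb P(\mathcal G_x^c)+C_xy^{-1/s}$, every inner sum is at most $y\,2^{2\varepsilon(n-k)}(k+1)^{-3s/2}$. The right side is then at most $Cyn^{-3s/2}$. So $s_n/\tau_n$ is tight.

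In the other direction, for $I\in\mathcal D_n$,

$$s_n^2\ge(c_{2p}-c_p^2)a_I^{2p},\qquad a_I^p=\tau_n(n^{3/2}\pi_I)^{p/q_0}(a^I)^p .\tag{16}$$

Lemma 3.3(ii) with $\Xi=1/a$ shows that $\tau_n/s_n$ is tight.

*Step 2: three terms can dominate.* Let $\hat M=\lim_{l\to0}\int_0^1e^{w_l-w_1}dt$. Then $a\ge C_H^{1/2}e^{\inf w_1}\hat M$.

The variable $\hat M$ is unbounded. To see this, let $A$ be the set of points of height in $[2^{-k},1)$ whose interval meets $[0,1]$. The variable $e^{P(A)}$ is $\mathcal F_k$-measurable with mean $1$. Since $\mathbb E[\hat M|\mathcal F_k]=\int_0^1e^{w_{2^{-k}}-w_1}dt$, we have $\mathbb E[\hat Me^{P(A)}]=2^{k\psi(2)}$, which tends to infinity with $k$.

For $I\in\mathcal D_n$, write $Z_n=Z_I'+Z_I''$, where $Z_I'$ collects the terms of $I$ and its neighbors. Define

$$E_I=\big\{\pi_I\ge K^{-1}n^{-3/2},\ \ \inf_tw_1^I(t)\ge-K,\ \ \mathbb E_M(Z_I'')^2\le K^2\tau_n^2\big\}.$$

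The covariances (11) are nonnegative, so $\mathbb E_M(Z_I'')^2\le s_n^2$. By Step 1 and Lemma 3.3(ii), we can fix $K$ such that $\sum_I\mathbb P(E_I)\ge1/2$ for all large $n$.

The variable $\hat M^I$ depends only on the points of height below $2^{-n}$ whose interval meets $I$. The event $E_I$ does not depend on these points. Thus $E_I'=E_I\cap\{\hat M^I\ge L\}$ has probability $\mathbb P(E_I)\mathbb P(\hat M\ge L)$.

Let $\eta\in(0,1/2)$. On $E_I'$, (16) gives $a_I^p\ge c_KL^p\tau_n$ for some $c_K>0$. Choose $L$ so large that, on $E_I'$,

$$\mathbb E_M(Z_I'')^2\le K^2\tau_n^2\le\eta^2(c_{2p}-c_p^2)a_I^{2p}\le\eta^2s_n^2 .$$

If $I$ and $J$ are distinct and nonadjacent, then $\mathbb E_M(Z_I'')^2\ge(c_{2p}-c_p^2)a_J^{2p}$. So $E_I'$ and $E_J'$ cannot both occur. At most two of the events therefore occur together, and

$$\mathbb P\Big(\bigcup_IE_I'\Big)\ge\tfrac14\mathbb P(\hat M\ge L)>0\qquad\text{for all large }n .$$

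*Step 3: no Gaussian limit.* The variable $Z_I'$ has at most three terms, and $a_J^p\le Cs_n$ for each of them. So on $E_I'$, the conditional law of $Z_I'/s_n$ has mean $0$, variance in $[1/4,1]$, fourth moment at most $C_1$, and support in $[-C_1,\infty)$. Here $C_1$ depends only on $p$.

These laws form a weakly compact set that contains no normal law and no point mass. Hence there is $\eta_0\in(0,1/2)$ with the following property. Any variable within $L^2$ distance $\eta_0$ of a variable with such a law is at Kolmogorov distance at least $\eta_0$ from every normal law. Otherwise a sequence of normal laws would converge weakly to a member of the set.

Take $\eta=\eta_0$ in Step 2. Then $d_n\ge\eta_0$ on $\bigcup_IE_I'$, which proves (c). Cases (a), (b) and (c) are exhaustive, so the last assertion of the theorem follows. □

REMARK 4.1. Theorem 3.1 of [13] is the part of the upper left entry in (a) where $p$ is even and $H<3/4$. For the log-normal measure, $\psi(q)=\lambda^2q(q-1)/2$ and $q_0=\sqrt2/\lambda$. Then

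$$H^*(p)=\begin{cases}\frac34+\frac12(p/q_0)^2,&p\le q_0/2,\\[2pt] 1-\frac12(1-p/q_0)^2,&q_0/2\le p\le q_0 .\end{cases}$$

For example, if $\lambda^2\le1/8$, the quadratic variation is asymptotically Gaussian exactly when $H\le\frac34+\lambda^2$.

REMARK 4.2. In case (c), the results of [15, 19] suggest that the unconditional limit is a mixture of stable laws of index $q_0/p$, at least for nonlattice $P$. We have not proved this.

**5. Statistical applications.** Keep the assumptions of Section 4. The moment estimator of $pH-\psi(p)$ is

$$\hat\zeta_n(p)=1-\frac{\log\mathcal S_n}{\log m},\qquad \mathcal S_n=\sum_{J\in\mathcal D_n}|\Delta_JX|^p .$$

The next result gives its bias for real $p$, including the linearization effect beyond $q_0$.

COROLLARY 5.1. *If $p\le q_0$, then, in probability,*

$$\frac{\mathcal S_n}{m^{1+\psi(p)-pH}\,u_n^{(p)}}\to c_p\,\mathbb E(a^p)\,W^{(p)} .$$

*If $p>q_0$, then*

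$$\hat\zeta_n(p)=1+p\big(H-\psi'(q_0)\big)+\frac{3p}{2q_0}\,\frac{\log\log m}{\log m}+O_{\mathbb P}\Big(\frac1{\log m}\Big).$$

PROOF. Let $p\le q_0$. Then $\mathbb E_M\mathcal S_n=c_pm^{1+\psi(p)-pH}T_n^{(p)}(a^p)$, and Proposition 3.1 gives its asymptotics. Separate the pairs of index below $k$ from the others. By (10) and (11),

$$\frac{s_n^2}{(\mathbb E_M\mathcal S_n)^2}\le C2^{(n-k)(4H-4)}+C\max_{I\in\mathcal D_k}\frac{\pi_I^{(p)}T_{n-k}^{(p)}(a^p)^I}{T_n^{(p)}(a^p)} .$$

By Proposition 3.1, this tends to $0$ in probability as $n\to\infty$ and then $k\to\infty$. Hence $\mathcal S_n/\mathbb E_M\mathcal S_n\to1$.

Let $p>q_0$, and take $s\in(1,p/q_0)$ close to $1$. By (16),

$$\mathbb E_M\mathcal S_n\le c_p\tau_n\Big(n^{3s/2}\sum_{I\in\mathcal D_n}\pi_I^s(a^I)^{q_0s}\Big)^{p/(q_0s)} .$$

So $\mathcal S_n/\tau_n$ is tight, by Lemmas 2.2 and 3.3(i). Keeping only the term provided by Lemma 3.3(ii) with $\Xi=1/a$ shows that $\tau_n/\mathcal S_n$ is tight. Taking logarithms gives the claim. □

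For $p<q_0$, the error of $\hat\zeta_n(p)$ around its conditional bias is $-(1+o_{\mathbb P}(1))Z_n/(\mathbb E_M\mathcal S_n\log m)$. Theorem 4.1 therefore says exactly when the Gaussian approximation in Corollary 4.1 of [13] is valid. If $2p<q_0$ and $H<H^*(p)$, the error is conditionally Gaussian, of order $m^{-(1+2\psi(p)-\psi(2p))/2}/\log m$. In case (b) it is of order $m^{2H-2}/\log m$ and has the multifractal Rosenblatt limit.

**REFERENCES**

[1] Abry, P., Chainais, P., Coutin, L. and Pipiras, V. (2009). Multifractal random walks as fractional Wiener integrals. *IEEE Trans. Inform. Theory* **55** 3825–3846.

[2] Aïdékon, E. (2013). Convergence in law of the minimum of a branching random walk. *Ann. Probab.* **41** 1362–1426.

[3] Aïdékon, E. and Shi, Z. (2014). The Seneta–Heyde scaling for the branching random walk. *Ann. Probab.* **42** 959–993.

[4] Bacry, E. and Muzy, J. F. (2003). Log-infinitely divisible multifractal processes. *Comm. Math. Phys.* **236** 449–475.

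[5] Barral, J. and Jin, X. (2014). On exact scaling log-infinitely divisible cascades. *Probab. Theory Related Fields* **160** 521–565.

[6] Boutaud, P. and Maillard, P. (2019). A revisited proof of the Seneta–Heyde norming for branching random walks under optimal assumptions. *Electron. J. Probab.* **24**.

[7] Breuer, P. and Major, P. (1983). Central limit theorems for nonlinear functionals of Gaussian fields. *J. Multivariate Anal.* **13** 425–441.

[8] Dobrushin, R. L. and Major, P. (1979). Non-central limit theorems for nonlinear functionals of Gaussian fields. *Z. Wahrsch. Verw. Gebiete* **50** 27–52.

[9] Duplantier, B., Rhodes, R., Sheffield, S. and Vargas, V. (2014). Renormalization of critical Gaussian multiplicative chaos and KPZ relation. *Comm. Math. Phys.* **330** 283–330.

[10] Duvernet, L. (2010). Convergence of the structure function of a multifractal random walk in a mixed asymptotic setting. *Stoch. Anal. Appl.* **28** 763–792.

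[11] Kozlov, M. V. (1976). On the asymptotic behavior of the probability of non-extinction for critical branching processes in a random environment. *Theory Probab. Appl.* **21** 791–804.

[12] Lacoin, H., Rhodes, R. and Vargas, V. (2015). Complex Gaussian multiplicative chaos. *Comm. Math. Phys.* **337** 569–632.

[13] Ludeña, C. (2008). $L^p$-variations for multifractal fractional random walks. *Ann. Appl. Probab.* **18** 1138–1163.

[14] Ludeña, C. and Soulier, P. (2014). Estimating the scaling function of multifractal measures and multifractal random walks using ratios. *Bernoulli* **20** 334–376.

[15] Madaule, T., Rhodes, R. and Vargas, V. (2016). Glassy phase and freezing of log-correlated Gaussian potentials. *Ann. Appl. Probab.* **26** 643–690.

[16] Nourdin, I. and Peccati, G. (2012). *Normal Approximations with Malliavin Calculus.* Cambridge Univ. Press.

[17] Ossiander, M. and Waymire, E. C. (2000). Statistical estimation for multiplicative cascades. *Ann. Statist.* **28** 1533–1560.

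[18] Taqqu, M. S. (1975). Weak convergence to fractional Brownian motion and to the Rosenblatt process. *Z. Wahrsch. Verw. Gebiete* **31** 287–302.

[19] Wong, M. D. (2026). Power variations of critical Gaussian multiplicative chaos and their spectral applications. arXiv:2609.35681.
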